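\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\gW}{\nabla_{\mathbf W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Non-uniqueness of $p$-Wasserstein gradient flows]{Ruling Out Uniqueness for Convex $p$-Wasserstein Gradient Flows when $p\neq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A displacement convex energy has at most one $2$-Wasserstein gradient flow from each initial measure. We show that this fails in the $p$-Wasserstein space for every $p\in(1,\infty)\setminus\{2\}$ and in every dimension. Our energies are differentiable and convex along all couplings, and the initial density can be smooth. For $p>2$ the energy can have a Lipschitz gradient. For $p<2$ the gradient can have any H\"older exponent below one, which is optimal. The proof passes to Lagrangian coordinates, where the flow becomes a differential equation in $L^p$, and constructs two solutions in a three-dimensional subspace. The same construction answers the uniqueness question for smooth, strongly convex norms on $\R^n$: gradient flows of convex functions are unique if and only if $n\le2$ or the norm is Euclidean.
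\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $1<p<\infty$, let $q=p/(p-1)$, and write $j_p(v)=|v|^{p-2}v$, so that $j_q=j_p^{-1}$. For an energy $\phi:\PP_p(\R^d)\to\R$ with Wasserstein gradient $\gW\phi$, the equation
\begin{equation}\label{pde}
\begin{cases}
\partial_t\rho-\nabla\cdot\big(\rho\,j_q(\gW\phi(\rho,\cdot))\big)=0&\text{on }(0,T)\times\R^d,\\
\rho(0,\cdot)=\rho_0
\end{cases}
\end{equation}
describes the gradient flow of $\phi$ in the metric $W_p$. This family contains doubly nonlinear diffusions such as the parabolic $q$-Laplace equation \cite{Agu05}. For displacement convex energies, Ambrosio, Gigli and Savar\'e \cite{AGS08} developed an existence theory for all $p$, but their uniqueness theorem requires $p=2$. To our knowledge, whether convexity implies uniqueness for $p\ne2$ has remained open since then, as has the corresponding question in Banach spaces with a strictly convex norm. We answer both questions in the negative.

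Our starting point is the Lagrangian viewpoint that Chu and Jacobs \cite{CJ25} use to analyze higher order time discretizations for $p=2$. Write $\rho_t=X(t)_\#\rho_0$ and define the \emph{lifted} energy
\[
\phi^{\#}_{\rho_0}(X):=\phi(X_\#\rho_0),\qquad X\in L^p(\rho_0;\R^d).
\]
Then \eqref{pde} becomes
\begin{equation}\label{lifted}
j_p(\dot X)=-\nabla\phi^{\#}_{\rho_0}(X),\qquad X(0)=\mathrm{Id}.
\end{equation}
In \cite{CJ25} this equation carries stability and error estimates from Hilbert space to the space of measures. We use it to carry an instability. If $\rho_0$ consists of three separated pieces, the maps that translate the pieces along a fixed axis form an affine copy of $\ell^p_3$ in $L^p(\rho_0;\R^d)$. On this copy we can prescribe the lifted energy almost freely. We are thus led to gradient flows of a convex function $\Phi$ in a finite-dimensional normed space $(\R^n,N)$, that is, to absolutely continuous solutions of
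\begin{equation}\label{ode}
0\in\partial\big(\tfrac1pN^p\big)(\dot u)+\partial\Phi(u)\qquad\text{for a.e. }t.
\end{equation}

\subsection{Background and previous results}

For $p=2$, displacement convexity gives a contraction estimate and hence uniqueness \cite[Theorem 11.1.4]{AGS08}. In general metric spaces the same conclusions follow from the evolution variational inequality \cite{MS20}, which is tied to Hilbert-like geometry. The lift to $L^2$ originates in mean field games. Its differentiability and convexity are studied in \cite{GT19,CSS23}, and it is applied to gradient flows in \cite{CSS23,CJ25,FKS26}.

Outside the Hilbertian setting, uniqueness is known for special structures. Examples are the entropy flow on spaces with Ricci curvature bounded below \cite{Gig10}, and doubly nonlinear equations in which one of the two operators is linear and self-adjoint \cite{CV90}. It can fail for general pairs of monotone operators \cite{CV90}. It also fails when the norm is not strictly convex: a linear function on $\ell^\infty_2$ may have many directions of steepest descent \cite{AG13}. No such ambiguity is present in $L^p$ or in $W_p$.

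The closest negative result we know of is due to Ohta and Sturm \cite{OS12}. They showed that convexity does not imply contraction in a non-Euclidean normed space, and that the heat flow on such a space is not a Wasserstein contraction. Adve and M\'esz\'aros \cite{AM20} showed that certain metric projections in $W_p$ can increase distances when $p$ is close to $1$ or large. These results separate trajectories that begin at different points. They leave open whether trajectories from the same point can separate.

Two of our tools come from earlier work. We first prescribe the trajectories and then extend the resulting $1$-jet to a convex function. Durand-Cartagena and Lemenant \cite{DL19} did this for a single curve in Euclidean space. The extension step is a form of the convex Whitney theorems of Azagra, Le Gruyer and Mudarra \cite{AM17,ALM18}.

\subsection{Main results}

We work with a class of energies whose Wasserstein gradients are bounded and Lipschitz in space.

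\begin{assumption}[Convex energies of class $C^{1,\alpha}$]\label{as:energy}
Let $\alpha\in(0,1]$. The energy has the form
\[
\phi(\mu)=\Psi\Big(\int g_1\,d\mu,\dots,\int g_M\,d\mu\Big).
\]
Each $g_j:\R^d\to\R$ is smooth and convex with bounded first and second derivatives. The function $\Psi$ is convex, its gradient is bounded and $\alpha$-H\"older, and $\partial_j\Psi\ge0$ whenever $g_j$ is not affine.
\end{assumption}

Such an energy is convex along the linear interpolation of every coupling, and in particular along all $W_p$ geodesics (Lemma \ref{lem:lift}).

\begin{assumption}[Initial data]\label{as:data}
The measure $\rho_0\in\PP_p(\R^d)$ gives mass $1/3$ to each of the slabs $\Sigma_i:=\{4i\le x_1\le4i+1\}$, $i=1,2,3$.
\end{assumption}

For instance, $\rho_0$ may have a smooth, compactly supported density.

\begin{theorem}[Wasserstein flows: Corollary \ref{cor:holder}, Corollary \ref{cor:smooth}, Proposition \ref{prop:uniqW}]\label{thm:W}
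Let $d\ge1$, $p\in(1,\infty)$ and $\alpha\in(0,1]$.
\begin{enumerate}
\item Suppose that $p>2$, or that $p<2$ and $\alpha<1$. For every $\rho_0$ satisfying Assumption \ref{as:data}, there are an energy $\phi$ satisfying Assumption \ref{as:energy} and bounded below, a time $T>0$, and two solutions of \eqref{pde} with
\[
\rho^0_0=\rho^1_0=\rho_0,\qquad \rho^0_t\ne\rho^1_t\quad\text{for all }t\in(0,T].
\]
Both solutions are $p$-curves of maximal slope for $\phi$ in $(\PP_p(\R^d),W_p)$.
\item Suppose that $p=2$, or that $p<2$ and $\alpha=1$. Then \eqref{pde} has at most one solution for every $\phi$ satisfying Assumption \ref{as:energy} and every $\rho_0\in\PP_p(\R^d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The two solutions come from two solutions of \eqref{lifted}. Uniqueness therefore also fails for a convex, Lipschitz, Fr\'echet differentiable function on $L^p$, a space that is both uniformly convex and uniformly smooth.
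\end{remark}

One might attribute this to the degeneracy of $j_p$ at the origin. Our second result shows that no degeneracy is needed. We call $N$ a \emph{Minkowski norm} if it is smooth away from the origin and $D^2(N^2)$ is positive definite there.

\begin{theorem}[Normed spaces: Theorem \ref{thm:cubic}, Example \ref{ex:mink}, Proposition \ref{prop:plane}]\label{thm:N}
Let $N$ be a Minkowski norm on $\R^n$ and let $p\in(1,\infty)$.
\begin{enumerate}
\item If $n\ge3$ and $N$ is not Euclidean, then for every $\alpha<1$ there is a convex $\Phi\in C^{1,\alpha}(\R^n)$ for which \eqref{ode} has two different $C^1$ solutions with $u(0)=0$.
\item If $n\le2$ or $N$ is Euclidean, then for every convex $\Phi:\R^n\to\R$ a solution of \eqref{ode} is determined by its initial value.
\end{enumerate}
\end{theorem}

The usual gradient flow is the case $p=2$ of \eqref{ode}. There, a $C^{1,1}$ function has a unique flow by the Cauchy--Lipschitz theorem, so the regularity in part (1) is optimal on the H\"older scale.

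The mechanism can be described informally as follows. Let $z$ be the difference of two nearby trajectories whose velocity is close to $v+w$. Convexity of $\Phi$ damps $z$ in the inner product $D^2N(v+w)$, but this inner product changes with $w$. If $w$ runs around a small loop of size $\varrho$ while $z$ rotates at the right phase, then $|z|$ gains a factor $1+c\varrho$. As in \cite{CJ25}, convexity also forces the norm of the gradient to decrease along the flow, which limits how much the velocity can turn. We arrange for the change in $w$ to be orthogonal to $z$, and then a loop uses up only $O(\varrho^2)$ of the gradient norm. Infinitely many loops with $\sum\varrho=\infty$ and $\sum\varrho^2<\infty$ give infinite amplification in finite time.

\begin{remark}
Our energies are constructed for this purpose, and the results say nothing against uniqueness for particular energies such as the entropy. We also do not decide whether the minimizing movement scheme converges to a single limit in our examples.
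\end{remark}

Section \ref{sec:prelim} studies the lift and reduces Theorem \ref{thm:W}(1) to a problem in $\ell^p_3$. Section \ref{sec:two} gives a criterion for two curves to be gradient flows of one convex function. We verify the criterion for smooth norms in Section \ref{sec:osc}, and with a Lipschitz gradient for $p>2$ in Section \ref{sec:L}. Section \ref{sec:uniq} proves the uniqueness statements.

\section{Preliminaries on the Lagrangian Structure of $\mathbf W_p$}\label{sec:prelim}

\subsection{Notation}

Let $\PP_p(\R^d)$ be the set of probability measures with finite $p$-th moment. Under Assumption \ref{as:energy}, the Wasserstein gradient is
\[
\gW\phi(\mu,x)=\sum_{j=1}^M\partial_j\Psi\Big(\int g_1\,d\mu,\dots,\int g_M\,d\mu\Big)\nabla g_j(x).
\]
A \emph{solution} of \eqref{pde} is a continuous curve in $(\PP_p(\R^d),W_p)$ that satisfies the equation in the sense of distributions. We write $|\rho'|$ for the metric speed and $|\partial\phi|$ for the local slope. Following \cite{AGS08}, an absolutely continuous curve is a \emph{$p$-curve of maximal slope} if
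\begin{equation}\label{maxslope}
-\frac{d}{dt}\phi(\rho_t)=|\rho'|^p(t)=|\partial\phi|^q(\rho_t)\qquad\text{for a.e. }t.
\end{equation}
The letter $C$ denotes a constant that may change from line to line.

\subsection{Derivatives and Convexity of the Lift}

\begin{lemma}\label{lem:lift}
Let $\phi$ satisfy Assumption \ref{as:energy} and let $\mathbb P$ be any probability measure. Then $X\mapsto\phi(X_\#\mathbb P)$ is convex and Fr\'echet differentiable on $L^p(\mathbb P;\R^d)$, with gradient $\gW\phi(X_\#\mathbb P,X)$. In particular, $\phi$ is convex along $t\mapsto((1-t)x+ty)_\#\pi$ for every coupling $\pi$, and
\begin{equation}\label{slopebound}
\phi(\nu)\ge\phi(\mu)-\|\gW\phi(\mu,\cdot)\|_{L^q(\mu)}W_p(\mu,\nu).
\end{equation}
\end{lemma}

\begin{proof}
We have $|g_j(x+h)-g_j(x)-\nabla g_j(x)\cdot h|\le C\min(|h|,|h|^2)\le C|h|^{\min(p,2)}$. Hence $X\mapsto\int g_j(X)\,d\mathbb P$ is Fr\'echet differentiable, and the chain rule gives the gradient. Each of these maps is convex, and $\Psi$ is nondecreasing in the arguments that are not affine. So the composition is convex.

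For the last claims take $\mathbb P=\pi$. When $\pi$ is optimal, the tangent line inequality and H\"older's inequality give \eqref{slopebound}.
\end{proof}

\begin{lemma}[From Lagrangian to Eulerian Solutions]\label{lem:euler}
Let $\phi$ satisfy Assumption \ref{as:energy}, and let $X\in C^1([0,T];L^p(\rho_0;\R^d))$ solve \eqref{lifted}. Then $\rho_t=X(t)_\#\rho_0$ solves \eqref{pde} and satisfies \eqref{maxslope}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lift}, $\dot X=-j_q(\gW\phi(\rho_t,X))$. Differentiating $\int\zeta(X(t))\,d\rho_0$ for a test function $\zeta$ gives \eqref{pde}.

Put $s(t)=\|\gW\phi(\rho_t,\cdot)\|_{L^q(\rho_t)}$. Then $-\frac d{dt}\phi(\rho_t)=s^q$ and $|\rho'|\le\|\dot X\|_{L^p}=s^{q-1}$. By \eqref{slopebound}, $|\partial\phi|(\rho_t)\le s$. Since $-\frac d{dt}\phi(\rho_t)\le|\partial\phi|(\rho_t)|\rho'|(t)$ for a.e. $t$, both inequalities are equalities.
\end{proof}

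\subsection{Reduction to Three Dimensions}

Let $\mathcal C:=\{\xi\in\R^3:\xi_1\le\xi_2\le\xi_3\}$. In $\ell^p_3$, with $\Phi$ differentiable, equation \eqref{ode} reads
\begin{equation}\label{lp3}
j_p(\dot u_i)=-\partial_i\Phi(u),\qquad i=1,2,3.
\end{equation}

\begin{proposition}\label{prop:reduce}
Let $\Phi:\R^3\to\R$ be convex and bounded below, with a bounded $\alpha$-H\"older gradient taking values in $\mathcal C$. Suppose that \eqref{lp3} has two $C^1$ solutions that start at $0$ and differ at every positive time. Then the conclusion of Theorem \ref{thm:W}(1) holds for these $p$ and $\alpha$.
\end{proposition}

\begin{proof}
Let $g_1(x)=x_1$. For $j=2,3$, let $g_j$ be a smooth convex function of $x_1$ with slope $0$ for $x_1\le4j-2$ and slope $1$ for $x_1\ge4j-1$. Put $m_j=\int g_j\,d\rho_0$ and define
\[
\Psi(m+y):=\tfrac13\Phi\big(3(y_1-y_2),\,3(y_2-y_3),\,3y_3\big).
\]
Then $\partial_1\Psi=\partial_1\Phi$, and $\partial_j\Psi=\partial_j\Phi-\partial_{j-1}\Phi\ge0$ for $j=2,3$. So the corresponding energy $\phi$ satisfies Assumption \ref{as:energy} and is bounded below.

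For $u\in[-1,1]^3$ let $X_u=\mathrm{Id}+\sum_iu_i\mathbf 1_{\Sigma_i}\mathbf e_1$. On $X_u(\Sigma_i)$ the function $g_j$ has slope $1$ if $j\le i$ and slope $0$ otherwise. Therefore
\begin{equation}\label{moments}
\int g_j(X_u)\,d\rho_0=m_j+\frac13\sum_{i\ge j}u_i,\qquad
\nabla\phi^{\#}_{\rho_0}(X_u)=\partial_i\Phi(u)\,\mathbf e_1\quad\text{on }\Sigma_i .
\end{equation}
Choose $T$ so that both solutions of \eqref{lp3} stay in $[-1,1]^3$. By \eqref{moments}, $t\mapsto X_{u(t)}$ solves \eqref{lifted} for each of them, and Lemma \ref{lem:euler} applies. The first identity in \eqref{moments} shows that $(X_u)_\#\rho_0$ determines $u$, so the two curves of measures differ at every positive time.
\end{proof}

\section{The Two-Curve Construction: Definition and Convexity Estimates}\label{sec:two}

We begin with the extension result. It is a variant of \cite{AM17,ALM18}, and we include a proof because we need to control the range of the gradient.

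\begin{lemma}[Convex Extension]\label{lem:ext}
Let $(x_a,f_a,G_a)_{a\in I}$ be a bounded family in $\R^n\times\R\times\R^n$. Suppose that, for some $c>0$ and $\beta\ge2$,
\begin{equation}\label{CW}
f_a-f_b-G_b\cdot(x_a-x_b)\ge c|G_a-G_b|^\beta\qquad\text{for all }a,b\in I .
\end{equation}
Then there is a convex function $\Phi$, bounded below, with $\Phi(x_a)=f_a$ and $\nabla\Phi(x_a)=G_a$. Its gradient is $\frac1{\beta-1}$-H\"older and takes values in the closed convex hull $\mathcal K$ of $\{0\}\cup\{G_a:a\in I\}$.
\end{lemma}

\begin{proof}
Define
\[
h(\xi):=\sup_{a\in I}\big[\xi\cdot x_a-f_a+c|\xi-G_a|^\beta\big],\qquad
\Phi(x):=\max_{\xi\in\mathcal K}\big[\xi\cdot x-h(\xi)\big].
\]
The function $h$ is finite and convex. The function $\Phi$ is convex and $\Phi\ge-h(0)$. Clarkson's inequality for $|\cdot|^\beta$ gives
\[
h\big(\tfrac{\xi+\xi'}2\big)\le\tfrac12h(\xi)+\tfrac12h(\xi')-c\,2^{-\beta}|\xi-\xi'|^\beta .
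\]
Let $\xi,\xi'$ be maximizers for $x,x'$. Compare each with their midpoint and add the two inequalities. This yields
\[
(\xi-\xi')\cdot(x-x')\ge c\,2^{2-\beta}|\xi-\xi'|^\beta .
\]
So the maximizer is unique and is a $\frac1{\beta-1}$-H\"older function of $x$. Being a continuous selection of $\partial\Phi$, it equals $\nabla\Phi$.

Finally, $h(\xi)\ge\xi\cdot x_b-f_b$ for all $\xi$, and \eqref{CW} gives equality at $\xi=G_b$. Hence $\Phi(x_b)=f_b$, and the maximizer for $x_b$ is $G_b$.
\end{proof}

We now describe the jets to be extended. Let $N$ be a norm on $\R^n$ that is $C^2$ near a vector $v$ with $N(v)=1$. Let $P\subset\ker DN(v)$ be a two-dimensional subspace, and put $L(w):=N(v+w)$ for $w\in P$. Throughout, $R>0$ is small and may be decreased. Terms written $o(1)$ tend to zero with $R$, uniformly on $(0,R]$.

\begin{definition}[Two-Curve Data]\label{def:data}
Let $w_0,w_1:[0,R]\to P$ and $\delta:[0,R]\to[0,\infty)$ be continuous, vanish at $0$, and be smooth on $(0,R]$. For $i=0,1$ set
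\[
\Gamma_i(r):=\int_0^r(v+w_i),\qquad z:=\Gamma_1-\Gamma_0\in P,\qquad G_i:=-\sigma_i\,DN(v+w_i).
\]
The scalars $\sigma_i$ and the energy values $f_i$ are defined, in this order, by
\[
\sigma_0:=1-r,\qquad f_0:=-\int_0^r\sigma_0L(w_0),\qquad
f_1:=f_0+G_0\cdot z+\delta,\qquad\sigma_1:=-\frac{f_1'}{L(w_1)} .
\]
\end{definition}

The number $\sigma_i$ will be the dual norm of the gradient along $\Gamma_i$. By construction $f_i'=-\sigma_iL(w_i)$, and $G_i\cdot y=-\sigma_iDL(w_i)\cdot y$ for $y\in P$. Since $z'=w_1-w_0$, we obtain two identities:
\begin{align}
(\sigma_1-\sigma_0)L(w_1)&=-\sigma_0\big[L(w_1)-L(w_0)-DL(w_0)\cdot z'\big]-G_0'\cdot z-\delta',\label{sigma}\\
(G_1-G_0)\cdot z&=\sigma_0\big(DL(w_0)-DL(w_1)\big)\cdot z-(\sigma_1-\sigma_0)DL(w_1)\cdot z.\label{mono}
\end{align}

\begin{proposition}[Two-Curve Criterion]\label{prop:crit}
Let $\gamma\in(\frac12,1]$. Suppose that the following hold for all small $R$.
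\begin{enumerate}
\item[(H1)] $w_0$ and $w_1$ are $\gamma$-H\"older, and $\sigma_1$ extends to a $C^1$ function on $[0,R]$ with $\sigma_1(0)=1$ and $\sigma_1'(0)=-1$.
\item[(H2)] On $(0,R]$ we have $\delta>0$, $(G_1-G_0)\cdot z=(2+o(1))\delta$, and $|G_1-G_0|\le C\delta^{\gamma/2}$.
\item[(H3)] $|(G_j(r)-G_j(s))\cdot z(r)|\le\frac18(r-s)^2+\frac14\delta(r)$ for $j=0,1$ and $r,s\in[0,R]$.
\end{enumerate}
Then, for small $R$, there is a convex function $\Phi$, bounded below, whose gradient is $\frac{\gamma}{2-\gamma}$-H\"older and takes values in the closed convex hull of $0$ and the vectors $G_i(r)$. For every $p\in(1,\infty)$, equation \eqref{ode} has two $C^1$ solutions on an interval $[0,T]$ that start at $0$ and differ at every positive time.
\end{proposition}

\begin{proof}
Define
\[
B_{ij}(r,s):=f_i(r)-f_j(s)-G_j(s)\cdot\big(\Gamma_i(r)-\Gamma_j(s)\big).
\]

\textbf{Step 1: Points on the same curve.} Write $v_j=v+w_j$. Then
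\[
B_{jj}(r,s)=\int_s^r\big[\sigma_j(s)\,DN(v_j(s))\cdot v_j(u)-\sigma_j(u)N(v_j(u))\big]\,du .
\]
Euler's identity and Taylor's theorem give
\[
DN(v_j(s))\cdot v_j(u)=N(v_j(u))+O(|u-s|^{2\gamma}).
\]
By (H1), and because $2\gamma>1$, the integrand is $(1+o(1))(u-s)$. Hence $B_{jj}(r,s)\ge\frac13(r-s)^2$ for small $R$.

\textbf{Step 2: Points on different curves.} We have $B_{10}(r,r)=\delta(r)$. By (H2),
\[
B_{01}(r,r)=(G_1(r)-G_0(r))\cdot z(r)-\delta(r)\ge\tfrac12\delta(r).
\]
For $i\ne j$, expanding the definitions gives
\[
B_{ij}(r,s)=B_{jj}(r,s)+B_{ij}(r,r)+\big(G_j(r)-G_j(s)\big)\cdot\big(\Gamma_i(r)-\Gamma_j(r)\big).
\]
By Step 1 and (H3), $B_{ij}(r,s)\ge\frac15\big((r-s)^2+\delta(r)\big)$.

\textbf{Step 3: Extension.} Each $G_j$ is $\gamma$-H\"older by (H1). Together with (H2) and the first two steps, this gives
\[
|G_i(r)-G_j(s)|\le CB_{ij}(r,s)^{\gamma/2}\qquad\text{for all }i,j,r,s.
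\]
So \eqref{CW} holds for the family $(\Gamma_i(r),f_i(r),G_i(r))$ with $\beta=2/\gamma$. Let $\Phi$ be the function from Lemma \ref{lem:ext}.

\textbf{Step 4: The two solutions.} Let $r_i(t)$ be the inverse of the increasing $C^1$ function
\[
r\longmapsto\int_0^r\sigma_i^{-1/(p-1)}L(w_i),
\]
and put $u^i(t)=\Gamma_i(r_i(t))$. Then $\dot u^i$ is a positive multiple of $v+w_i$, and $N(\dot u^i)^{p-1}=\sigma_i$. Consequently
\[
N(\dot u^i)^{p-1}DN(\dot u^i)=-G_i=-\nabla\Phi(u^i),
\]
which is \eqref{ode}. Since $\Gamma_i(r)\in rv+P$, the equality $u^0(t)=u^1(t)$ would force $r_0(t)=r_1(t)$ and $z(r_0(t))=0$. For $t>0$ this is excluded by (H2).
\end{proof}

\section{Non-Uniqueness via Oscillating Metrics}\label{sec:osc}

We now verify the criterion under a condition on the third derivative of the norm.

\begin{assumption}[Cubic Condition]\label{as:cubic}
The norm $N$ is smooth near a vector $v\ne0$, and there is a two-dimensional subspace $P\subset\ker DN(v)$ with the following properties. The quadratic form $D^2N(v)[w,w]$ is positive definite on $P$, and it does not divide the cubic form $D^3N(v)[w,w,w]$ on $P$.
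\end{assumption}

The assumption is unchanged when $v$ is multiplied by a nonzero number.

\begin{theorem}\label{thm:cubic}
Let Assumption \ref{as:cubic} hold with $N(v)=1$, and let $k\ge3$ be an integer. Then there are two-curve data satisfying \textup{(H1)--(H3)} with $\gamma=k/(k+2)$. In particular, the conclusion of Proposition \ref{prop:crit} holds with H\"older exponent $k/(k+4)$.
\end{theorem}

\begin{proof}
Identify $P$ with $\R^2$ using the inner product $D^2N(v)$, and let $\Lambda$ be the restriction of $D^3N(v)$ to $P$. Then
\begin{equation}\label{taylor}
DL(w)=O(|w|),\qquad D^2L(w)=I+\Lambda(w,\cdot,\cdot)+O(|w|^2).
\end{equation}

\textbf{Step 1: The loop.} Let $\omega(\vartheta)=(\cos\vartheta,\sin\vartheta)$. The trigonometric polynomial $\Lambda(\omega,\omega,\omega)$ has only the frequencies $1$ and $3$. Its part of frequency $3$ vanishes exactly when $|w|^2$ divides $\Lambda(w,w,w)$. Hence the part $\chi$ of frequency $3$ of
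\[
\Lambda(\omega',\omega,\omega)=\tfrac13\tfrac{d}{d\vartheta}\Lambda(\omega,\omega,\omega)
\]
is nonzero. The vector function $\chi\omega'$ has only the frequencies $2$ and $4$, so it has a periodic primitive $\Omega$. Put $A:=-\Lambda(\Omega,\omega,\omega')$. Then
\[
\tfrac{d}{d\vartheta}\Lambda(\Omega,\omega,\omega)=\chi\,\Lambda(\omega',\omega,\omega)-2A .
\]
Averaging over a period shows that the mean of $A$ is half the mean of $\chi^2$. We denote the mean of $A$ by $2\kappa$, so that $\kappa>0$. Let $\hat A$ be a periodic primitive of $A-2\kappa$.

\textbf{Step 2: The data.} Let $\theta(r)=-r^{-k-1}/(k+1)$, so that $\theta'=r^{-k-2}$. From now on the periodic functions above, and their derivatives in $\vartheta$, are evaluated at $\theta(r)$. Define
\[
w_0:=r^k\Omega,\qquad\e:=\exp\big(-\kappa/r+r^k\hat A\big),\qquad z:=\e\,\omega,\qquad
w_1:=w_0+z',\qquad\delta:=\frac{\kappa\e^2}{2r^2}.
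\]
Since $z(0+)=0$, this agrees with the notation of Definition \ref{def:data}. Differentiation gives
\begin{equation}\label{derivs}
w_0'=r^{-2}\chi\,\omega'+O(r^{k-1}),\qquad
z'=\e\Big[\big(r^{-2}(A-\kappa)+O(r^{k-1})\big)\omega+r^{-k-2}\omega'\Big].
\end{equation}

Call a function \emph{flat} if it and each of its derivatives is $O(r^{-K}\e)$, with $K$ depending on the order. Flat functions extend smoothly to $r=0$, where they vanish to infinite order. The functions $z$ and $\delta$ are flat, and every derivative of $w_0$ and $G_0$ is bounded by a power of $1/r$. By \eqref{sigma}, $\sigma_1-\sigma_0$ is flat. Moreover, $G_0'=O(r^{-2})$, and the other terms on the right of \eqref{sigma} are $O(r^{-K}\e^2)$. Therefore
\begin{equation}\label{sigdiff}
\sigma_1-\sigma_0=O(r^{-2}\e).
\end{equation}

\textbf{Step 3: Proof of (H1).} For $r/2\le s\le r$,
\[
|w_0(r)-w_0(s)|\le C\min\big(r^k,\,r^{-2}(r-s)\big)\le C(r-s)^{k/(k+2)}.
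\]
For $s<r/2$ the left side is at most $Cr^k\le C(r-s)$. So $w_0$ is $\gamma$-H\"older, and $\gamma>\frac12$ because $k\ge3$. The rest of (H1) holds because $w_1-w_0$ and $\sigma_1-\sigma_0$ are flat.

\textbf{Step 4: Proof of (H2).} By \eqref{taylor},
\[
\omega\cdot D^2L(w_0)\omega=1+O(r^k),\qquad
\omega\cdot D^2L(w_0)\omega'=-r^kA+O(r^{2k}).
\]
Combining this with \eqref{derivs}, we find
\begin{align*}
\big(DL(w_1)-DL(w_0)\big)\cdot z&=z\cdot D^2L(w_0)z'+O(\e|z'|^2)\\
&=\e^2\big[r^{-2}(A-\kappa)-r^{-2}A+O(r^{k-2})\big]=-(2+o(1))\delta .
\end{align*}
By \eqref{sigdiff}, the last term of \eqref{mono} is $O(r^{k-2}\e^2)=o(\delta)$. Thus $(G_1-G_0)\cdot z=(2+o(1))\delta$. Finally, $|G_1-G_0|=O(r^{-k-2}\e)$. This is $O(\delta^{\gamma/2})$ because $\gamma<1$ and $\e$ vanishes to infinite order.

\textbf{Step 5: Proof of (H3).} Fix $r>0$ and $j$, and set
\[
m(s):=G_j(s)\cdot\omega(\theta(r))=-\sigma_j(s)\,DL(w_j(s))\cdot\omega(\theta(r)).
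\]
Since $z''$ is flat, the expansion of $w_0'$ in \eqref{derivs} also holds for $w_1'$. Its leading term is orthogonal to $\omega$, and $D^2L(w_j)=I+O(r^k)$. Hence $m'(r)=O(r^{k-2})$, which is bounded.

We also have $|m''(s)|\le Cr^{-K}$ for $|s-r|\le r/2$, with some $K\ge2$, and $m$ is bounded on $[0,R]$. Use Taylor's theorem when $|s-r|\le r/2$ and the bound on $m$ otherwise. In both cases
\[
|m(r)-m(s)|\le C|r-s|+Cr^{-K}(r-s)^2 .
\]
Multiplying by $\e=\e(r)$ gives
\[
|(G_j(r)-G_j(s))\cdot z(r)|\le\big(\tfrac1{16}+Cr^{-K}\e\big)(r-s)^2+C\e^2 .
\]
Since $r^{-K}\e\to0$ and $\e^2=o(\delta)$, this proves (H3) for small $R$.
\end{proof}

\subsection{Examples of Norms Satisfying the Cubic Condition}

\begin{example}\label{ex:mink}
Every non-Euclidean Minkowski norm on $\R^n$, $n\ge3$, satisfies Assumption \ref{as:cubic} at some $v$.
\end{example}

\begin{proof}
By the Jordan--von Neumann theorem, the norm is non-Euclidean on some plane, and hence on some three-dimensional subspace $V$. For a unit vector $v\in V$ take $P=V\cap\ker DN(v)$. The form $D^2N(v)$ is positive definite on $P$. In the notation of \eqref{taylor}, the unit sphere of $V$ near $v$ consists of the points $rv+y$, $y\in P$, with
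\[
r=1-\tfrac12|y|^2-\tfrac16\Lambda(y,y,y)+O(|y|^4).
\]
The Fubini--Pick cubic form of this surface at $v$ is a nonzero multiple of the trace-free part of $\Lambda$. It therefore vanishes exactly when $|y|^2$ divides $\Lambda(y,y,y)$.

The theorem of Maschke, Pick and Berwald \cite[Chapter II, Theorem 4.5]{NS94} states that a connected nondegenerate surface whose cubic form vanishes identically lies in a quadric. If Assumption \ref{as:cubic} failed at every $v$, the unit sphere of $V$ would thus be an ellipsoid. By symmetry it would be centered at the origin, contradicting the choice of $V$.
\end{proof}

Together with Theorem \ref{thm:cubic} for large $k$, this proves Theorem \ref{thm:N}(1).

\begin{example}\label{ex:lp}
For $p\ne2$, the norm of $\ell^p_3$ satisfies Assumption \ref{as:cubic} at every $v$ near $(1,1,1)$.
\end{example}

\begin{proof}
At $v=(1,1,1)$ we have $P=\{w_1+w_2+w_3=0\}$, and on $P$
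\[
3^{-1/p}N(v+w)=1+\frac{p-1}6\sum_iw_i^2+\frac{(p-1)(p-2)}{18}\sum_iw_i^3+O(|w|^4).
\]
On this plane $\sum_iw_i^3=3w_1w_2w_3$, whose zero set consists of three distinct lines. It is therefore not the product of a positive definite form and a linear form. The assumption persists for nearby $v$, because the part of frequency $3$ used above depends continuously on $v$.
\end{proof}

\begin{corollary}\label{cor:holder}
The conclusion of Theorem \ref{thm:W}(1) holds for every $p\ne2$ and $\alpha<1$.
\end{corollary}

\begin{proof}
Choose $a$ near $(1,1,1)$ with $0<a_1<a_2<a_3$. Apply Theorem \ref{thm:cubic} in $\ell^p_3$ with $v=-a/N(a)$ and $k/(k+4)\ge\alpha$. The vector $G_i(0)=DN(a)$ is a positive multiple of $(a_1^{p-1},a_2^{p-1},a_3^{p-1})$, so it lies in the interior of $\mathcal C$. For small $R$, all the $G_i(r)$ lie in $\mathcal C$, and hence so does the range of $\nabla\Phi$. Proposition \ref{prop:reduce} now applies.
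\end{proof}

\section{Non-Uniqueness under $L$-Smoothness and $p>2$}\label{sec:L}

When $p>2$, the map $j_q$ is not Lipschitz at the origin, and we can use this to reach $\alpha=1$. Two of the three pieces now move very slowly. Along the second curve they are also subject to a common oscillating force. Because $j_q$ is strictly concave on $(0,\infty)$, the oscillation lowers their mean speed.

\begin{theorem}\label{thm:Lsmooth}
Let $p>2$ and let $N$ be the norm of $\ell^p_3$. There are two-curve data satisfying \textup{(H1)--(H3)} with $\gamma=1$, for which all the $G_i(r)$ lie in $\mathcal C$.
\end{theorem}

\begin{proof}
The norm is $C^2$ away from the origin. Take $v=(0,0,-1)$ and $P=\R^2\times\{0\}$. In this proof $j_p$ acts on each coordinate separately, so that
\[
L(w)=(1+\|w\|_p^p)^{1/p},\qquad DL(w)=L(w)^{1-p}j_p(w).
\]

\textbf{Step 1: The data.} Let $S(\vartheta)=(1+\eta+\frac12\cos\vartheta)^{q-1}$, with mean $\bar S$. Since $0<q-1<1$, Jensen's inequality gives $\bar S<1$ for $\eta=0$. Fix $\eta>0$ so small that this remains true. Let $b=\max(2,\frac1{p-2})$ and $a=(p-1)b$. Then $a\ge b+1$ and $a+b>4$. Define
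\[
w_0:=r^b(1,-1),\qquad w_1:=r^b\big(S(1/r),\,-S(1/r+\pi)\big),\qquad
\delta:=\frac{\eta(1-\bar S)}{b+1}\,r^{a+b+1}.
\]
With these choices,
\begin{equation}\label{forces}
j_p(w_0)=r^a(1,-1),\qquad
j_p(w_1)=r^a\big[(1+\eta)(1,-1)+\tfrac12\cos(1/r)\,(1,1)\big].
\end{equation}
An integration by parts in the oscillating part of $w_1$ gives
\begin{equation}\label{zexp}
z=-\frac{1-\bar S}{b+1}\,r^{b+1}(1,-1)+O(r^{b+2}).
\end{equation}

\textbf{Step 2: Proof of (H1).} We have $w_i'=O(r^{b-2})$, so both $w_i$ are Lipschitz. Every term on the right of \eqref{sigma} is $O(r^{a+b})$ and has derivative $O(r^{a+b-2})$. Here we use that the restriction of $G_0$ to $P$ does not oscillate, so that its first two derivatives are $O(r^{a-1})$ and $O(r^{a-2})$. It follows that
\[
\sigma_1-\sigma_0=O(r^{a+b}),\qquad(\sigma_1-\sigma_0)'=O(r^{a+b-2}),
\]
and (H1) holds.

\textbf{Step 3: Proof of (H2).} Insert \eqref{forces}, \eqref{zexp} and $L(w_i)=1+O(r^{a+b})$ into \eqref{mono}. The oscillating force is orthogonal to the leading term of $z$, so
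\[
(G_1-G_0)\cdot z=2\delta+O(r^{a+b+2}).
\]
Also $|G_1-G_0|=O(r^a)$, which is $O(\delta^{1/2})$ because $a\ge b+1$.

\textbf{Step 4: Proof of (H3).} The restriction of $G_j$ to $P$ has derivative $O(r^{a-2})$. Hence
\[
|(G_j(r)-G_j(s))\cdot z(r)|\le C|r-s|\max(r,s)^{a-2}\,r^{b+1}.
\]
If $s\le2r$, the right side is at most $\frac18(r-s)^2+Cr^{2(a+b-1)}$. The last term is $o(\delta)$ because $a+b>3$. If $s>2r$, then $s\le2|r-s|$, and the right side is at most $CR^{a+b-2}(r-s)^2$. This proves (H3) for small $R$.

Finally, $G_i=\sigma_iL(w_i)^{1-p}\big(-j_p(w_i),\,1\big)$. By \eqref{forces}, the first coordinate is nonpositive and the second is nonnegative. For small $R$ the second is smaller than the third. So $G_i\in\mathcal C$.
\end{proof}

Propositions \ref{prop:crit} and \ref{prop:reduce} now give the remaining case of Theorem \ref{thm:W}(1).

\begin{corollary}\label{cor:smooth}
The conclusion of Theorem \ref{thm:W}(1) holds for $p>2$ and $\alpha=1$.
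\end{corollary}

\section{Uniqueness in the Remaining Cases}\label{sec:uniq}

The first result is standard. We include it to show that the range of $p$ and $\alpha$ in Theorem \ref{thm:W}(1) cannot be enlarged.

\begin{proposition}\label{prop:uniqW}
Theorem \ref{thm:W}(2) holds.
\end{proposition}

\begin{proof}
For $p\le2$ the map $j_q$ is locally Lipschitz. The velocity $-j_q(\gW\phi(\mu,x))$ is then bounded and Lipschitz in $x$, uniformly in $\mu$. So every solution has the form $X(t)_\#\rho_0$, where $X$ is the flow of its velocity field \cite[Proposition 8.1.7]{AGS08}. This flow solves \eqref{lifted}.

Let $X$ and $\tilde X$ be two such flows. If $p=2$, convexity of the lift makes $\|X-\tilde X\|_{L^2(\rho_0)}$ nonincreasing. If $\alpha=1$, the velocity is also Lipschitz in $\mu$ with respect to $W_1$, and Gr\"onwall's inequality applies to $\|X-\tilde X\|_{L^1(\rho_0)}$. In both cases $X=\tilde X$.
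\end{proof}

In the plane, we compare two solutions at equal energy and measure their distance in the \emph{antinorm} \cite{MS06}. No smoothness is needed. This proves Theorem \ref{thm:N}(2).

\begin{proposition}\label{prop:plane}
Let $N$ be a strictly convex norm on $\R^2$, or a Euclidean norm on $\R^n$, and let $\Phi$ be convex and real-valued. Then a solution of \eqref{ode} is determined by its initial value.
\end{proposition}

\begin{proof}
\textbf{Step 1: Parametrization by energy.} Let $u$ be a solution, and let $\xi(t)\in\partial\Phi(u(t))$ satisfy $-\xi\in\partial(\frac1pN^p)(\dot u)$. Let $\mathsf s(x)$ be the least dual norm of an element of $\partial\Phi(x)$. For a.e. $t$, the chain rule gives $(\Phi\circ u)'=\zeta\cdot\dot u$ for every $\zeta\in\partial\Phi(u)$. It follows that $\xi$ has dual norm $\mathsf s(u)$, and that
\[
-(\Phi\circ u)'=N(\dot u)^p=\mathsf s(u)^q .
\]
In particular, $u$ is constant once it reaches a minimizer of $\Phi$.

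Away from the minimizers, $\mathsf s$ is locally bounded above and below by positive constants. Until $u$ reaches a minimizer, we may therefore write $u=U(\ell)$ with $\ell=\Phi(u(0))-\Phi(u)$ and $U$ locally Lipschitz. Time is recovered from $t=\int_0^\ell\mathsf s(U)^{-q}$. So it suffices to show that two such curves $U,\tilde U$ with the same initial point coincide.

Put $E=U-\tilde U$. Since $\Phi(U)=\Phi(\tilde U)$, convexity gives
\begin{equation}\label{signs}
\xi\cdot E\ge0\ge\tilde\xi\cdot E .
\end{equation}
In the Euclidean case, $U'$ and $\tilde U'$ are positive multiples of $-\xi$ and $-\tilde\xi$. Thus $|E|$ is nonincreasing and $E\equiv0$.

\textbf{Step 2: The planar case.} Define the norm $N^\circ(E):=\max_{N(y)\le1}\det(E,y)$. For $E\ne0$, strict convexity gives a unique maximizer $y_E$. Hence $N^\circ$ is differentiable at $E$, with $DN^\circ(E)\cdot x=\det(x,y_E)$.

Write $\dot u=aE+by_E$. Since $\det(E,\dot u)=bN^\circ(E)$, uniqueness of the maximizer gives $N(\dot u)>|b|=N(by_E)$ whenever $a\ne0$. On the other hand, the subgradient inequality for $\frac1pN^p$ at $\dot u$ reads
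\[
\tfrac1pN(by_E)^p\ge\tfrac1pN(\dot u)^p+a\,\xi\cdot E .
\]
Thus $a\,\xi\cdot E<0$ whenever $a\ne0$, and \eqref{signs} forces $a\le0$. Since $\det(\dot u,y_E)=aN^\circ(E)$, we get $DN^\circ(E)\cdot U'\le0$. The same argument gives $DN^\circ(E)\cdot\tilde U'\ge0$. Hence $N^\circ(E)$ is nonincreasing, and $E\equiv0$.
\end{proof}

\end{document}
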